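# Curves on blowups, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Tosteson proved that the space of holomorphic maps from a compact Riemann surface to a blowup of projective space at points has, in a range, the homology of the space of continuous maps meeting the exceptional divisors positively. We give a short proof with no simplicial resolutions. We pass from holomorphic to continuous sections one coordinate at a time, and each step reduces to a finite arrangement of hyperplanes. The proof gives a slightly better range, and it extends to homotopy groups.

## 1. Introduction

Let $C$ be a compact connected Riemann surface of genus $g$. Let $V$ be a complex vector space of dimension $v\ge3$, and let $\ell_1,\dots,\ell_r\subset V$ be distinct lines. Let $X$ be the blowup of $\mathbb P(V)$ at the corresponding points $p_i$, with exceptional divisors $E_i$.

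For $\alpha=(d,n_1,\dots,n_r)\in\mathbb Z_{\ge0}^{r+1}$, a map $C\to X$ has *class* $\alpha$ if it has degree $d$ in $\mathbb P(V)$ and intersection number $n_i$ with $E_i$. Let $\mathrm{Alg}_\alpha$ be the space of holomorphic maps of class $\alpha$. Let $\mathrm{Top}^+_\alpha$ be the space of continuous maps $f$ of class $\alpha$ that are *positive*: each $f^{-1}(E_i)$ is finite, and all local intersection multiplicities are positive. Both spaces have the compact-open topology. A subscript $*$ denotes pointed maps, for arbitrary base points $*\in C$ and $*_X\in X$.

### Previous results

Segal [Se] compared holomorphic and continuous maps to projective space. For blowups, the best result I know is the main theorem of [DT].

**Theorem (Das–Tosteson).** *Let $M=d-\sum n_i$. If $M>0$, the inclusions $\mathrm{Alg}_{k\alpha}\subset\mathrm{Top}^+_{k\alpha}$ and $\mathrm{Alg}_{k\alpha,*}\subset\mathrm{Top}^+_{k\alpha,*}$ induce isomorphisms on $H_q$ for $q<kM-2g-2$. If the $p_j$ with $j\le v$ are in linearly general position, the same holds with $M=d-\sum n_i+\min_{j\le v}n_j$, where $n_j=0$ for $j>r$.*

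Theorem 1.1 of [DT] prints "max" in place of "min". The estimate proved there (§9.2) has the minimum, and the statement with the maximum is false; see §6.

The proof in [DT] occupies its §§2–9. It resolves a discriminant by a bar construction over a poset of divisors, stratifies and truncates the resolution, and compares spectral sequences through Gysin maps. Later work develops the same method [DLTT, TT]; see the survey [Ta].

Aumonier's h-principle [Au] contains an unpointed analogue of Proposition 3 below, and [AD] has a variant with prescribed jets. These too are proved by simplicial resolution. We use none of these results.

### What is new

Call a map *$m$-acyclic* if it is bijective on integral homology in degrees $<m$ and surjective in degree $m$. For an inclusion, this means that relative homology vanishes in degrees $\le m$.

Choose any complete flag $0=V_0\subset\dots\subset V_v=V$, and put
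$$\nu_j=\sum_{i:\ \ell_i\subset V_j,\ \ell_i\not\subset V_{j-1}}n_i,\qquad \mu=d-\sum_i n_i+\min_{1\le j\le v}\nu_j .$$

**Theorem A.** *If $\mu>0$, the inclusions $\mathrm{Alg}_{\alpha}\subset\mathrm{Top}^+_{\alpha}$ and $\mathrm{Alg}_{\alpha,*}\subset\mathrm{Top}^+_{\alpha,*}$ are $(\mu-2g-1)$-acyclic.*

This implies the Das–Tosteson theorem with one degree to spare. Indeed, $\mu$ is multiplied by $k$ when $\alpha$ is, and every flag gives $\mu\ge d-\sum n_i$. If $r<v$, the two values of $M$ coincide. If $r\ge v$ and $\ell_1,\dots,\ell_v$ are independent, the flag $V_j=\ell_1+\dots+\ell_j$ has $\nu_j\ge n_j$.

The main contribution is the proof, in §§2–4. It uses only textbook topology and algebraic geometry. In §5, two standard theorems upgrade the same argument to the following.

**Theorem B.** *The inclusions of Theorem A are $(\mu-2g-1)$-connected.*

The bundle $\mathcal E$ and the space $\mathcal M$ of §4 come from [DT, §6]; we prove everything we need about them. Changing one coordinate at a time is borrowed from the Gromov–Eliashberg method of removal of singularities [Gr, §2.1]. Lemma 1 is a homological relative of Weiss's microfibration lemma [We]. Lemma 2 is a variant of Hattori's theorem [Ha], proved by the usual deletion–restriction argument.

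## 2. Two lemmas

**Lemma 1.** *Let $(\mathbf Q,\mathbf P)\to B$ be a locally trivial bundle of pairs over a locally compact polyhedron. Let $U\subset\mathbf Q$ be open and put $U'=U\cap\mathbf P$. If the inclusion of fibres $U'_b\subset U_b$ is $m$-acyclic for every $b\in B$, then so is $U'\subset U$.*

The point is that $U\to B$ need not be a fibration.

*Proof.* Open subsets of $B$ are polyhedra, and homology has compact supports. So Mayer–Vietoris reduces us to a product $B\times(Q,P)$, and we may then assume that $B$ is a finite complex. For the closed simplices $\sigma$ of a subdivision of $B$, put
$$Q_\sigma=\{u\in Q:\sigma\times\{u\}\subset U\},\qquad G_p=\bigcup_{\dim\sigma\le p}\sigma\times Q_\sigma ,$$
and put $P_\sigma=Q_\sigma\cap P$ and $G'_p=G_p\cap U'$.

If $\tau\subset\sigma$, then $Q_\sigma\subset Q_\tau$. Hence subdivision enlarges $G_p$. For the same reason, $G_p$ minus the fibres over the barycentres of the $p$-simplices deformation retracts radially onto $G_{p-1}$, and likewise for $G'_p$. Excision gives an exact sequence
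$$H_q(G_{p-1},G'_{p-1})\to H_q(G_p,G'_p)\to\bigoplus_{\dim\sigma=p}H_{q-p}(Q_\sigma,P_\sigma).$$

Take a class in $H_q(U,U')$ with $q\le m$. For a fine enough subdivision it comes from some $z\in H_q(G_p,G'_p)$. Let $(z_\sigma)$ be the image of $z$ on the right.

By hypothesis, $z_\sigma$ bounds in $(U_b,U'_b)$ for every $b\in\sigma$. A bounding chain is compact and $U$ is open. So $z_\sigma$ bounds in $(Q_\tau,P_\tau)$ for every simplex $\tau\subset\sigma$ in some neighbourhood of $b$. By the Lebesgue number lemma, $z$ maps to zero on the right after a further subdivision. It then comes from $(G_{p-1},G'_{p-1})$. Repeat until $G_{-1}=\emptyset$ is reached. ∎

**Lemma 2.** *Let $A$ be a finite-dimensional complex affine space. Let $\lambda=(\lambda_1,\dots,\lambda_k):A\to\mathbb C^k$ be an affine map, any $m+1$ or fewer of whose components are jointly surjective. Let $T=\prod_a(\mathbb C\setminus F_a)$, with each $F_a$ finite. Then $\lambda^{-1}T\to T$ is $m$-acyclic.*

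*Proof.* Induct on $k$. The cases $k=0$ and $m<0$ are trivial. Put
$$T'=\prod_{a<k}(\mathbb C\setminus F_a),\qquad A'=\lambda^{-1}(T'\times\mathbb C),\qquad A'_c=A'\cap\lambda_k^{-1}(c).$$
By induction, $A'\to T'\times\mathbb C\simeq T'$ is $m$-acyclic and each $A'_c\to T'$ is $(m-1)$-acyclic. Since $\lambda_k$ is a submersion, the Thom isomorphism identifies $H_q(A',\lambda^{-1}T)\to H_q(T'\times\mathbb C,T)$ with
$$\bigoplus_{c\in F_k}H_{q-2}(A'_c)\to\bigoplus_{c\in F_k}H_{q-2}(T').$$
This map is bijective for $q\le m$ and surjective for $q=m+1$. Apply the five lemma to the exact sequences of the two pairs. ∎

## 3. Sections avoiding a subvariety

**Proposition 3.** *Let $m\ge0$. Let $0=\mathcal E_0\subset\dots\subset\mathcal E_v=\mathcal E$ be algebraic vector bundles on $C$ whose quotients $M_j=\mathcal E_j/\mathcal E_{j-1}$ are line bundles of degree at least $m+2g+1$. Let $Z$ be a Zariski closed subset of codimension at least $2$ in the total space of $\mathcal E$. Let $\xi\notin Z$ be a vector over $*$.*

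*Among the sections $s$ that avoid $Z$ and satisfy $s(*)=\xi$, the inclusion of the holomorphic ones into the continuous ones is $m$-acyclic.*

*Proof.* Write $\Gamma_*$ for continuous sections vanishing at $*$, with the sup norm. Let $A$ be the affine space of holomorphic sections of $\mathcal E$ with value $\xi$ at $*$. Put
$$\Gamma_j=A+\Gamma_*(\mathcal E_j),$$
and let $\Gamma_j^\circ\subset\Gamma_j$ be the open subset of sections avoiding $Z$.

If $D$ is effective of degree at most $m+1$, then $\deg M_j(-{*}-D)\ge2g-1$. Therefore
$$H^1(M_j(-{*}-D))=0=H^1(\mathcal E_j(-{*}-D))\quad\text{for all }j.\tag{1}$$
In particular $A\neq\emptyset$, and the inclusion in the proposition is $\Gamma_0^\circ\subset\Gamma_v^\circ$. It suffices to show that each $\Gamma_{j-1}^\circ\subset\Gamma_j^\circ$ is $m$-acyclic.

Fix $j$. Regard $C$ and $\mathcal E$ as real semialgebraic sets; dimensions below are real dimensions of such sets [vdD, Ch. 4]. Using a semialgebraic Hermitian metric, identify $M_j$ with the orthogonal complement of $\mathcal E_{j-1}$ in $\mathcal E_j$. Put
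$$Q=\Gamma_*(M_j),\qquad P=H^0(M_j(-{*}))\subset Q.$$
By (1), both $A$ and $P$ realize arbitrary values at any $m+1$ distinct points of $C\setminus\{*\}$. Also by (1), each element of $P$ lifts to $H^0(\mathcal E_j(-{*}))$. Hence
$$\Gamma_{j-1}+Q=\Gamma_j,\qquad \Gamma_{j-1}+P=\Gamma_{j-1}.\tag{2}$$

For $b\in\Gamma_{j-1}$, define
$$U_b=\{u\in Q: b+u\text{ avoids }Z\},\qquad S(b)=\{x\ne *:\ (b(x)+M_{j,x})\cap Z\neq\emptyset\}.$$

**Step 1. If $S(b)$ is finite, then $U_b\cap P\subset U_b$ is $m$-acyclic.**

The set $U_b$ is defined by the conditions $u(x)\notin F_x$ for $x\in S(b)$, where $F_x$ is a Zariski closed subset of the line $M_{j,x}$. If some $F_x$ is the whole line, both spaces are empty.

Otherwise all the $F_x$ are finite. Put $T=\prod_{x\in S(b)}(M_{j,x}\setminus F_x)$. Evaluation $Q\to\prod_{x\in S(b)}M_{j,x}$ is a split linear surjection, so $U_b\to T$ is a homotopy equivalence. The map $U_b\cap P\to T$ is $m$-acyclic by Lemma 2.

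**Step 2. $S(b)$ is finite outside codimension $m+1$.**

Let $B\subset\Gamma_{j-1}$ be a finite-dimensional affine space of semialgebraic sections that contains $A$. Let $B_\infty\subset B$ be the semialgebraic set where $S(b)$ is infinite.

Since $\dim Z\le 2v-2$, the fibrewise sum $Z^+=Z+M_j$ has dimension at most $2v$. Consider
$$I=\{(b,x_0,\dots,x_m): b\in B,\ \text{the }x_a\text{ are distinct points of }S(b)\}.$$
Evaluation maps $I$ to $(Z^+)^{m+1}$. Since $B\supset A$, each nonempty fibre is an affine subspace of $B$ of codimension $2v(m+1)$. Thus $\dim I\le\dim B$.

On the other hand, the fibre of $I\to B$ over a point of $B_\infty$ has dimension at least $m+1$. So $B_\infty$, and hence its closure, has codimension at least $m+1$ in $B$.

**Step 3. Conclusion.**

A class in $H_q(\Gamma_j^\circ,\Gamma_{j-1}^\circ)$ with $q\le m$ is carried by a map $s$ from a finite simplicial pair $(K,K_0)$ of dimension at most $m$. By openness, every nearby map $(K,K_0)\to(\Gamma_j,\Gamma_{j-1})$ is linearly homotopic to $s$ within $(\Gamma_j^\circ,\Gamma_{j-1}^\circ)$. After subdividing, we may therefore take $s$ to be affine on simplices.

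By (2), write the value of $s$ at each vertex as $b+u$, with $b\in\Gamma_{j-1}$ and $u\in Q$, and with $u=0$ on $K_0$. By Stone–Weierstrass, a small perturbation makes these finitely many sections $b$ semialgebraic. Extending affinely gives $s=b+u$, where $u:(K,K_0)\to(Q,0)$ and $b:K\to B$ for some $B$ as in Step 2.

Since $\dim K\le m$, a small generic translation in $B$ moves $b(K)$ into $B'=B\setminus\overline{B_\infty}$. Put
$$U=\{(b,u)\in B'\times Q:u\in U_b\},\qquad U'=U\cap(B'\times P).$$
By (2), addition is a map of pairs $(U,U')\to(\Gamma_j^\circ,\Gamma_{j-1}^\circ)$, and $s$ factors through it. Step 1 and Lemma 1 give $H_q(U,U')=0$, so our class vanishes. ∎

## 4. Proof of Theorem A

Put $m=\mu-2g-1$. We may assume $m\ge0$. Let $W\subset\prod_i\mathrm{Sym}^{n_i}C$ be the space of tuples $D=(D_i)$ of pairwise disjoint divisors.

A positive map $f$ has intersection divisors $D(f)\in W$, and these depend continuously on $f$. Indeed, take small discs around the points of $f^{-1}(E_i)$. A nearby positive map misses $E_i$ outside the discs and has the same total multiplicity in each disc.

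### 4.1. Maps as sections

For $(L,D)\in\mathrm{Pic}^d(C)\times W$, define the sheaf
$$\mathcal E=\ker\Big(L\otimes V\to\bigoplus_i (L\otimes V/\ell_i)|_{D_i}\Big).$$
It comes with maps $\phi_0:\mathcal E\to L\otimes V$ and $\phi_i:\mathcal E\to L(-D_i)\otimes V/\ell_i$.

Near a point of $D_i$, trivialize $L$, choose a splitting $V=\ell_i\oplus V'$, and let $\rho$ be an equation of $D_i$. Then $\mathcal E$ is the trivial bundle with fibre $\ell_i\oplus V'$, and
$$\phi_0(s',s'')=(s',\rho s''),\qquad\phi_i(s',s'')=s''.\tag{3}$$
Using a Poincaré bundle, this description also shows that the $\mathcal E$ form a vector bundle on $\mathrm{Pic}^d(C)\times W\times C$.

Let $Z\subset\mathcal E$ be the union of the fibrewise kernels of $\phi_0,\dots,\phi_r$. Each of these maps has rank at least $v-1\ge2$ away from the divisors. By (3) and the distinctness of the lines, each has rank at least $1$ everywhere. So for each $(L,D)$, the set $Z$ has codimension at least $2$.

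Filter $\mathcal E$ by the subsheaves $\mathcal E_j=\mathcal E\cap(L\otimes V_j)$. The quotient $M_j$ is a subsheaf of $L\otimes V_j/V_{j-1}\cong L$ containing $L(-\sum D_i)$. It equals $L$ near $D_i$ whenever $\ell_i\subset V_j$ and $\ell_i\not\subset V_{j-1}$. Thus $M_j$ is a line bundle with
$$\deg M_j\ge d-\sum n_i+\nu_j\ge m+2g+1.$$
So Proposition 3 applies to $(\mathcal E,Z)$.

Let $\mathcal M$ be the space of triples $(L,D,[s])$, where $s$ is a continuous section of $\mathcal E$ avoiding $Z$, taken up to a nonzero constant. It is an open subset of a bundle of projectivized Banach spaces over $\mathrm{Pic}^d(C)\times W$. Let $\mathcal M^{\rm hol}$ be the subspace where $s$ is holomorphic.

The blowup $X$ is the closure in $\mathbb P(V)\times\prod_i\mathbb P(V/\ell_i)$ of the graph of the linear projections. So $s$ defines a map
$$\Phi(s)=([\phi_0s],\dots,[\phi_rs]):C\to X.$$
By (3), this map meets $E_i$ exactly in $D_i$, with the right multiplicities. We obtain a continuous map $\Phi:\mathcal M\to\mathrm{Top}^+_\alpha$. Put $\mathcal M_*=\Phi^{-1}(\mathrm{Top}^+_{\alpha,*})$.

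The map $\Phi$ identifies $\mathcal M^{\rm hol}$ with $\mathrm{Alg}_\alpha$. Indeed, $d\ge\mu>0$, so a holomorphic map $f$ of class $\alpha$ does not lie in any $E_i$. Its unique preimage consists of $L=f^*\mathcal O(1)$, the divisors $D_i=f^*E_i$, and the tautological section.

To see that the inverse is continuous, let $f_k\to f$. The bundle of projective spaces $\mathbb PH^0(\mathcal E)$ is proper over $W$, so it suffices to identify any limit point $(L,D(f),[s])$ of the preimages. Away from its zeros, $\phi_0s$ defines the blowdown of $f$, which has degree $d=\deg L$. Hence $\phi_0s$ has no zeros, and the limit point is the preimage of $f$.

### 4.2. The inclusion $\mathcal M^{\rm hol}\subset\mathcal M$ is $m$-acyclic

Let $B$ be the variety of triples $(L,D,[\xi])$, where $\xi\notin Z$ is a vector of $\mathcal E$ over $*$. Let $\mathbf Q\to B$ be the bundle whose fibre consists of all continuous sections with $s(*)=\xi$. Let $\mathbf P\subset\mathbf Q$ consist of the holomorphic ones.

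By (1) and base change, $\mathbf P$ is an affine bundle of finite rank. It follows that the pair $(\mathbf Q,\mathbf P)$ is locally trivial. Indeed, after subtracting a local section of $\mathbf P$, it is given near $b_0$ by a continuous family of linear embeddings $\iota_b$ of $\mathbb C^k$ in a fixed Banach space. If $\pi$ is a bounded left inverse of $\iota_{b_0}$, then $1+(\iota_b-\iota_{b_0})\pi$ is invertible near $b_0$ and carries $\iota_{b_0}$ to $\iota_b$.

Now $\mathcal M$ is open in $\mathbf Q$, and $\mathcal M^{\rm hol}=\mathcal M\cap\mathbf P$. Varieties are triangulable, so Proposition 3 and Lemma 1 give the claim. For pointed maps, replace $B$ by its subvariety $\{\Phi(\xi)=*_X\}$.

### 4.3. The map $\Phi$ is a weak equivalence

Let $f:K\times C\to X$ be a continuous family in $\mathrm{Top}^+_\alpha$, and put $\Delta_i=f^{-1}(E_i)$. Work near a point $(\kappa_0,x_0)\in\Delta_i$. Let $\eta$ be a holomorphic local equation of $E_i$. Let $\rho(\kappa,z)$ be the monic polynomial, in a local coordinate $z$, whose roots are the points of $D_i(f_\kappa)$ near $x_0$.

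Call the family *tame* if, near every such point, $(\eta\circ f)/\rho$ extends across $\Delta_i$ as a continuous nowhere zero function. This does not depend on $\eta$ or $z$. By (3), a family that lifts to $\mathcal M$ is tame.

We first deform a family to a tame one, and then lift it.

**Lemma 4.** *Let $f$ be a family over a cube $K$, tame over $\partial K$. Then $f$ extends to a family $(f_t)$ in $\mathrm{Top}^+_\alpha$ over $K\times[0,1]$, with $f_0=f$, that is tame over*
$$K'=(\partial K\times[0,1])\cup(K\times\{1\}).$$
*If $f$ consists of pointed maps, the extension can be chosen to do so too.*

*Proof.* Choose disjoint neighbourhoods of the $E_i$. Identify each with the total space of $\mathcal O_{E_i}(-1)$, holomorphically near $E_i$, by radially rescaling a ball around $p_i$. We modify $f$ in each neighbourhood separately. Fix $i$ and write $\Delta=\Delta_i$.

The set $\Delta$ is closed, and finite in each slice $\{\kappa\}\times C$. So removing it does not disconnect a small connected product neighbourhood. Comparing with a local logarithm gives:

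> (†) If a continuous nowhere zero function on an open subset of $K\times C$, or of $\partial K\times C$, has a continuous logarithm off $\Delta$, then that logarithm extends continuously across $\Delta$.

Cover $\Delta$ by finitely many open boxes $O_a=K_a\times C_a$, with $K_a$ convex and $C_a$ a coordinate disc. Choose them so that $\Delta\cap O_a\subset K_a\times\frac12C_a$, and so that $f(O_a)$ lies in a holomorphic trivializing chart of $\mathcal O_{E_i}(-1)$. Let $\eta_a$ be the fibre coordinate of that chart. Let $\rho_a$ be the monic polynomial with roots $D_i(f_\kappa)\cap C_a$.

In each slice, $(\eta_a\circ f)/\rho_a$ has winding number zero around every puncture, by the definition of local multiplicity. Hence
$$\eta_a\circ f=e^{h_a}\rho_a$$
for a continuous function $h_a$ on $O_a\setminus\Delta$. To get $h_a$, choose a logarithm along $K_a\times\{z_0\}$ for some $z_0\in C_a\setminus\frac12C_a$, and continue it within the slices. By (†), each $h_a-h_b$ extends continuously across $\Delta$. By tameness, so does the restriction of $h_a$ over $\partial K$.

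Choose continuous functions $\chi_a$, compactly supported in $O_a$, whose sum is $1$ near $\Delta$. Put $h=\sum\chi_ah_a$ off $\Delta$. Using scalar multiplication in $\mathcal O_{E_i}(-1)$, define
$$f_t=e^{-th}\cdot f\quad\text{on }\Big(\bigcup_a O_a\Big)\setminus\Delta,\qquad f_t=f\quad\text{elsewhere.}$$

Near a point of $\Delta\cap O_a$ we have $h=h_a+c$, with $c$ continuous across $\Delta$. There
$$\eta_a\circ f_t=e^{-tc+(1-t)h_a}\rho_a,\qquad |\eta_a\circ f_t|=|e^{-tc}|\,|\eta_a\circ f|^{1-t}\,|\rho_a|^t .$$
The second formula shows that the homotopy is continuous along $\Delta$. The first shows that the intersection divisors do not change, and that the family is tame over $K'$.

For pointed maps with $*_X\notin E_i$, choose the boxes disjoint from $K\times\{*\}$. If $*_X\in E_i$, then $K\times\{*\}\subset\Delta$, where nothing moves. ∎

Fix a topological line bundle $N$ of degree $d$ on $C$. Let $\mathcal H$ be the space of pairs $(L,[\psi])$, where $L\in\mathrm{Pic}^d(C)$ and $\psi:N\to L$ is a topological isomorphism, taken up to a nonzero constant.

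**Lemma 5.** *The space $\mathcal H$ is weakly contractible.*

*Proof.* It is a principal bundle over the torus $\mathrm{Pic}^d(C)$, with group $\mathrm{Map}(C,\mathbb C^*)/\mathbb C^*$. The components of this group are contractible and are indexed by $H^1(C;\mathbb Z)$. So we need only check that the boundary map $\pi_1\mathrm{Pic}^d(C)\to H^1(C;\mathbb Z)$ is bijective.

The exponential sequence identifies $\pi_1\mathrm{Pic}^d(C)$ with $H^1(C;2\pi\sqrt{-1}\,\mathbb Z)$. A Čech cocycle $\gamma_{ab}$ corresponds to the loop that multiplies transition functions by $e^{t\gamma_{ab}}$. Write $\gamma_{ab}=h_a-h_b$ with the $h_a$ continuous. Multiplication by $e^{th_a}$ lifts the loop to $\mathcal H$. The endpoints of the lift differ by the global function $e^{h_a}$, whose class is $\pm\gamma/2\pi\sqrt{-1}$. ∎

Now let $K$ be a cube, and let $f:K\to\mathrm{Top}^+_\alpha$ be a map with a given lift to $\mathcal M$ over $\partial K$. Extend $f$ by Lemma 4. Since $K\times[0,1]$ is contractible, we may identify $f^*\mathcal O(1)$ with the pullback of $N$.

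Then lifts of $f|_{K'}$ to $\mathcal M$ are the same as maps $K'\to\mathcal H$:

* A lift gives a nowhere zero section $\phi_0s$ of $L\otimes V$ defining the blowdown of $f$. This is the same as an isomorphism $N\cong L$.
* Conversely, such an isomorphism turns the tautological section of $N\otimes V$ into a nowhere zero section $\sigma$ of $L\otimes V$. Near $\Delta_i$, write $\sigma=(\sigma',\sigma'')\in\ell_i\oplus V'$. Tameness says exactly that $\sigma''/\rho$ extends continuously and without zeros. By (3), $\sigma=\phi_0s$ for a unique continuous family of sections $s$ avoiding $Z$, with $D=D(f)$. We have $\Phi(s)=f$ off the $\Delta_i$, and hence everywhere.

By Lemma 5, the given lift over $\partial K\times\{0\}$ therefore extends over the disc $K'$. Since $f|_{K'}$ is homotopic to $f_0$ relative to the boundary, $\Phi$ is a weak equivalence. Lifts of pointed maps lie in $\mathcal M_*$, so $\mathcal M_*\to\mathrm{Top}^+_{\alpha,*}$ is a weak equivalence too.

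Together with §§4.1–4.2, this proves Theorem A. ∎

## 5. Homotopy groups

This section is not needed for the Das–Tosteson theorem. We use two published results.

* **Microfibration lemma** ([GRW, §2.2, Proposition 2.6], after [We]). A Serre microfibration with $(m-1)$-connected fibres is $m$-connected. The restriction of a Serre fibration to an open subset of its total space is a Serre microfibration.
* **Lefschetz theorem for arrangements** ([HL]; [GM, Part II, §1.2]). Let $Y$ be the complement of finitely many hyperplanes in a complex projective space. Let $\Lambda$ be an $m$-dimensional linear subspace transverse to all their intersections. Then $\Lambda\cap Y\to Y$ is $m$-connected.

*Proof of Theorem B.* It suffices to prove Lemmas 1 and 2 with "$m$-connected" in place of "$m$-acyclic". Sections 3 and 4 then apply unchanged, with $(K,K_0)=(D^q,S^{q-1})$ in Step 3. The two notions agree for $m\le0$, so let $m\ge1$.

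*Lemma 1.* Let $\Pi$ be the space of paths that lie in a fibre of $\mathbf Q$ and end in $\mathbf P$. Evaluation at the initial point, $\Pi\to\mathbf Q$, is a Serre fibration, because it is one locally over $B$. The paths lying in $U$ form an open subset $\Pi_U$, which deformation retracts to $U'$. The fibres of $\Pi_U\to U$ are the homotopy fibres of the maps $U'_b\to U_b$. Apply the microfibration lemma.

*Lemma 2.* If $k\le m+1$, then $\lambda$ is surjective and $\lambda^{-1}T\to T$ is a homotopy equivalence. Otherwise, take a general $m$-dimensional affine subspace $\Lambda\subset A$. Any $m$ of the $\lambda_a$ are coordinates on $\Lambda$, and no point of $\Lambda$ has $\lambda_a\in F_a$ for $m+1$ indices $a$.

So $\lambda$ embeds $\Lambda$ in $\mathbb C^k$, and the closure of its image is transverse to all intersections of the hyperplanes $z_a=c$ (for $c\in F_a$) and the hyperplane at infinity. By the Lefschetz theorem, both the first map and the composite in
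$$\Lambda\cap\lambda^{-1}T\to\lambda^{-1}T\to T$$
are $m$-connected. Hence so is the second map. ∎

## 6. The minimum cannot be replaced by the maximum

Take $C=\mathbb P^1$, $v=3$ and $r=1$, and let $X\to\mathbb P^1$ be the ruling.

For $\alpha=(1,2)$, the constant $d-\sum n_i+\max n_j$ equals $1$. But $\mathrm{Alg}_{k\alpha}$ is empty, since the composite with the ruling would have degree $-k$. The space $\mathrm{Top}^+_{k\alpha}$ is not empty: splice a sphere of degree $-k$ missing $E_1$ into a holomorphic map of class $(2k,2k)$. So the statement with the maximum fails on $H_0$ for $k\ge3$.

It also fails if one additionally assumes $d-\sum n_i>0$. For $\alpha=(5,4)$ and $k=1$, it would give an isomorphism on $H_2$. Consider pointed maps with $*_X\notin E_1$. Here $\mathcal E\cong\mathcal O(5)\oplus\mathcal O(1)^2$, and $(s',s'')$ avoids $Z$ exactly when $s''$ has no zeros and $s'$ has none on $D_1$.

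Fixing $D_1$ and $s'$ and varying $s''$ shows that composition with the ruling maps $H_2(\mathrm{Top}^+_{\alpha,*})$ onto $H_2(\Omega^2_1S^2)=\mathbb Z/2$. But it sends $\mathrm{Alg}_{\alpha,*}$ into the space of pointed automorphisms of $\mathbb P^1$, which is homotopy equivalent to a circle. So $H_2(\mathrm{Alg}_{\alpha,*})\to H_2(\mathrm{Top}^+_{\alpha,*})$ is not surjective.
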